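# Resonant Analytic Fields for Banded Multi-state Systems with Nearly Optimal Control Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control of an $N$-level system by one weak field is studied for a random coupling matrix of band width $b$. First, the rotating-wave approximation is replaced by an operator-norm estimate, which shows that a resonant analytic pulse acts essentially on two adjacent energy windows. Next, such pulses are combined to steer any state in an energy range $L$ to any other, with an error below any fixed power of $1/N$. The transfer takes $1+L/b$ Heisenberg times, up to a power of $\log N$. No condition is placed on the phases of the states or on their widths relative to the band. Finally, two lower bounds show that this time is optimal up to logarithmic factors.

## I. Introduction

A shaped external field can move a quantum system between prescribed states. For a few levels, $\pi$ pulses and adiabatic passage give the field in closed form. For many levels, optimal control theory [1] gives it numerically, but does not say how the necessary time grows with the size of the system.

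A driven chaotic system is commonly modeled by
$$H(t)=H_0+\varepsilon(t)V \tag{1}$$
with a random $V$. In the eigenbasis of $H_0$, a realistic $V$ is banded. Its band covers many levels, but only a small part of the spectrum [2].

Takami and Fujisaki found an analytic field for full random matrices [3]. They extended it to the band profile $\exp(-\omega^2/b^2)$ by dividing each frequency component by that profile [4]. Their derivation assumes random phases and uses the rotating-wave approximation (RWA) for $T\to\infty$. Their amplitude stays finite only if both wave packets are narrower than the band. For narrow packets a distance $L$ apart, the correcting factor is $\exp(L^2/b^2)$.

Other results do not determine the control time of this model. Rigorous averaging for multi-level systems [5] addresses individual transitions, and resolving about $Lb$ frequencies in a range $b$ already takes a time of order $L$. Lloyd and Montangero [6] bound the time from below by counting the information in a field of prescribed bandwidth. Beringer et al. [7] numerically find fast control of a chaotic kicked rotor, using of order $N$ control parameters. Chambrion and Mendico [8] estimate control times for unbounded fields and unitarily invariant $V$.

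In this paper we determine the control time of the banded model up to logarithms. We first show that a pulse of the type in Ref. [3] collects the content of two energy windows while barely affecting the others (Sec. II). We then sweep such pulses through the spectrum (Sec. III) and prove matching lower bounds (Sec. IV).

Several ingredients have precedents. Emptying a ladder from its end goes back to Law and Eberly [9]. Each pulse is a sampled form of Lyapunov control [10]. Linearizing about a specially prepared state follows the idea of Coron's return method [11]. Black, Drogin and Hernández [12] control a random Dyson series through its first term, as we do in Lemma 2.

## II. Analytic Fields for Banded Multi-state Systems

### A. Model and control time

We set $\hbar=1$ and use the mean level spacing as the energy unit, so the Heisenberg time is of order one. The levels of $H_0$ are $E_1\le\dots\le E_N$, and $\omega_{jk}=E_j-E_k$. A real field has *fluence* $F=\int_0^T\varepsilon^2dt$. It has *strength* at most $M$ if $F\le M^2T$.

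Fix constants $C_0,\kappa,D\ge1$ and put $\lambda=(\log N)^\kappa$. We write $A\lesssim B$ if $A\le(\log N)^CB$ for large $N$, with $C$ depending only on fixed constants. The symbol $\tilde O(B)$ denotes a term of norm $\lesssim B$.

The band width satisfies $4\le b\le N$ and $2b\le E_N-E_1$. The states to be controlled are supported on the levels in a given interval $\mathcal I\subset[E_1,E_N]$ of length $L$. We assume the following.

- **(V)** $V$ is Hermitian, with $V_{jk}=\alpha_{jk}g_{jk}+i\beta_{jk}g'_{jk}$ for $j\le k$ and real $\alpha_{jk},\beta_{jk}$. The real variables $g,g'$ are independent and centered, with variance one and sub-Gaussian norm at most $C_0$. The variances $S_{jk}=\mathbb E|V_{jk}|^2$ obey $S_{jk}\le C_0e^{-4|\omega_{jk}|/b}$, and $S_{jk}\ge1/C_0$ if $j\ne k$ and $|\omega_{jk}|\le5b$.
- **(S1)** Every unit interval contains at most $\lambda$ levels.
- **(S2)** For every interval $I$ of length $5b$, real $s$, $r\in[1/b,1]$ and either sign, at most $\lambda br$ pairs $j\ne k$ satisfy $E_j\in I$ and $|E_j\pm E_k-s|\le r$.
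- **(S3)** Every subinterval of $[E_1,E_N]$ of length $b/2$ that lies in the $b\log^2N$ neighborhood of $\mathcal I$ contains at least $b/\lambda$ levels.

Condition (V) includes the real and complex Gaussian banded matrices of Ref. [4], with $b=\Delta_0$. Condition (S2) limits accidental resonances. Appendix C verifies the spectral conditions for independent levels and for the bulk of a GUE spectrum.

**Theorem 1.** *There is a constant $C$ such that, for large $N$ and $b\ge(\log N)^C$, the following holds with probability at least $1-N^{-D}$ over $V$. For every $M\in[1/N,1]$, every*
$$T\ge T_0=(\log N)^C\,\frac{1+L/b}{M}, \tag{2}$$
*and all unit vectors $\Phi_0,\Phi_T$ supported in $\mathcal I$, there is a field of fluence at most $M^2T_0$ that steers $\Phi_0$ to within $N^{-D}$ of $\Phi_T$ at time $T$.*

### B. Estimates replacing the rotating-wave approximation

We use the interaction picture,
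$$i\dot\psi=\varepsilon(t)V(t)\psi,\qquad V(t)=e^{iH_0t}Ve^{-iH_0t},$$
and put $X(\varepsilon)=\int\varepsilon(t)V(t)\,dt$.

Divide $[E_1,E_N]$ into equal *windows* of length between $b$ and $2b$. By (S1), we can move each interior cut by at most one so that levels in different windows differ by at least $1/(\lambda+1)$. Number the windows so that window $0$ contains the midpoint of $\mathcal I$, and let $P_n$ be their projections. Define
$$B^{(d)}=\sum_nP_{n+d}BP_n,\qquad \|B\|_*=\sum_de^{|d|}\|B^{(d)}\|,\qquad \|\psi\|_W^2=\sum_ne^{2|n|}\|P_n\psi\|^2 .$$
The norm $\|\cdot\|_*$ is submultiplicative. It is invariant under adjoints and under conjugation by $e^{iH_0t}$, and $\|B\psi\|_W\le\|B\|_*\|\psi\|_W$.

A *zone* $Z$ is a union of two adjacent windows, with projection $P_Z$. A *reference state* is a real unit vector $\phi\in\mathbb C^Z$ with $\max_j\phi_j^2\le\lambda/b$. A *slot* is an interval $J=[p\tau,(p+1)\tau]\subset[0,N^3]$, where $p$ is an integer and $1\le\tau\le b$.

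For $x\in\mathbb C^Z$, our analytic pulse on $J$ is
$$\varepsilon_x(t)=\frac{\xi_x(t)}{\tau},\qquad \xi_x(t)={\rm Im}\langle\phi|V^\circ(t)|x\rangle , \tag{3}$$
where $\circ$ removes the diagonal of a matrix. This has the form of the field in Ref. [3], but one of the two states is now a fixed, evenly spread reference. Put
$$Y_x=P_ZX(\varepsilon_x)^\circ P_Z,\qquad q(x,y)=\frac1\tau\int_J\xi_x\xi_y\,dt .$$
Directly from the definitions, for $x,y\in\mathbb C^Z$,
$$\xi_\phi=0,\qquad {\rm Im}\langle\phi|Y_x|y\rangle=q(x,y). \tag{4}$$

**Lemma 1.** *Fix $\tau$ and a list of at most $N^2$ reference states with their zones. With probability at least $1-N^{-D}$, the following hold for all slots, all listed references and all $x$.*

*(a) $\|V\|_*\lesssim\sqrt b$, and $\|X(\varepsilon)\|_*\lesssim\sqrt\tau\,\|\varepsilon\|_{L^2}$ for every field supported in the slot.*

*(b) $\|X(\varepsilon_x)-Y_x\|_*\lesssim\tau^{-1/2}\|x\|$.*

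*(c) If $\tau$ exceeds a fixed power of $\log N$, then $q(x,x)\le2C_0\|x\|^2$. If also ${\rm Re}\langle\phi|x\rangle=0$, then $q(x,x)\ge c\|x\|^2$, where $c=1/(4C_0)$.*

Part (b) is a selection rule. Every window has transitions at the frequencies contained in the pulse, yet the pulse acts almost entirely inside $Z$. The lemma also covers the references $e^{i\alpha}\phi$, since the phase can be moved into $x$.

**Lemma 2.** *Suppose Lemma 1(a) holds, $\varepsilon$ is supported in a slot, and $\eta=\sqrt\tau\|\varepsilon\|_{L^2}$ is below a fixed negative power of $\log N$. Then the propagator satisfies $\|U-1+iX(\varepsilon)\|_*\lesssim\eta^2$, and hence $\|U-1\|_*\lesssim\eta$.*

The proofs are in Appendices A and B. The implied constants do not depend on $\tau$.

For Theorem 1 we take $\tau$ to be a sufficiently large fixed power of $\log N$, and set $a=1/\lceil\sqrt\tau/M\rceil$. All our pulses have $\|x\|\le a\le\tau^{-1/2}$. Their mean square amplitude on a slot is then at most $2C_0a^2/\tau^2\le M^2$. The two lemmas give
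$$\|Y_x\|_*\lesssim\|x\|,\qquad \|U-e^{-iY_x}\|_*+\|U-1+iY_x\|_*\lesssim\tau^{-1/2}\|x\|. \tag{5}$$
Equation (5) takes the place of the RWA. From here on, the construction is deterministic.

### C. Slow transition inside one zone

Define the ideal collecting map
$$G_\phi(\psi)=(1-P_Z)\psi+\|P_Z\psi\|\,\phi .$$

**Proposition 1.** *For each listed reference $\phi$ and each vector $\psi$, a sequence of $\lesssim1/a$ pulses (3) has a propagator $U$ with*
$$\|U\psi-G_\phi(\psi)\|_W\lesssim\tau^{-1/2}\|\psi\|_W. \tag{6}$$

*Proof.* Let $n'$ be the window of $Z$ nearer to $0$, and put
$$|\psi|^2=\|P_Z\psi\|^2+e^{-2|n'|}\|(1-P_Z)\psi\|_W^2 .$$
This norm is within a factor $e$ of $e^{-|n'|}\|\psi\|_W$, and $e^{-iY_x}$ preserves it. Choose $\delta$ with $\tau^{-1/2}\le\delta\lesssim\tau^{-1/2}$ such that, in this norm, $U-e^{-iY_x}$ and $e^{-iY_x}-1+iY_x$ are bounded by $\delta a$ in each slot.

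Let $\nu=|\psi|$ initially, and let $s=(4/c)\log N$. Over $\lceil s/a\rceil$ slots, the propagator differs by $\tilde O(\delta)$ from a unitary operator acting only on $Z$. Its norm is therefore at most $2$. Both $(1-P_Z)\psi$ and $\|P_Z\psi\|$ change by $\tilde O(\delta\nu)$.

Suppose first that ${\rm Re}\langle\phi|\psi\rangle\ge0$. At the start of each slot, compute from the current state
$$z=P_Z\psi,\qquad f={\rm Re}\langle\phi|z\rangle,\qquad y=z-f\phi,\qquad u=\|z\|-f .$$
Stop if $\|y\|\le12\delta\nu/c$. Otherwise apply the pulse with $x=ay/\|y\|$.

By Eq. (4) and Lemma 1(c), $f$ increases by at least
$$q(x,y)-4\delta a\nu\ge ca\|y\|-4\delta a\nu>0,$$
while $\|z\|$ changes by at most $2\delta a\nu$. Thus $f$ stays nonnegative, and $u$ decreases by at least $ca\|y\|/2$.

Since $\|y\|^2=u(\|z\|+f)$, we have $u\le\|y\|$ and $\|y\|^2\le4u\nu$. Each slot therefore multiplies $u$ by at most $1-ca/2$. After $\lceil s/a\rceil$ slots we would have $\|y\|\le2\nu/N$, so the procedure has stopped by then. At that point $\big\|z-\|z\|\phi\big\|\le2\|y\|\lesssim\delta\nu$, which proves Eq. (6).

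In general, first collect into whichever of $\pm i\phi$ meets the sign condition. The ideal result has zero real overlap with $\phi$, so it can then be collected into $\phi$. The second propagator at most doubles the first error. ∎

## III. Extension to States Wider than the Band

We now prove Theorem 1 by steering every admissible state to one fixed state $\chi$.

Put $K=\lceil2(D+3)\log N\rceil$. Let $m$ be the largest $|n|$ of a window meeting $\mathcal I$. Then $m\lesssim1+L/b\lesssim N$. We use only zones with $|n|\le m+K$, and skip indices beyond the ends of the spectrum.

By (S3), the uniform superposition $\phi_n$ of the levels in window $n$ is a reference state. So is every real unit combination of two adjacent $\phi_n$. Four such references per zone occur below. None depends on $V$ or on the state being steered.

The pulses are computed from a tracked vector, which we sometimes truncate or renormalize. By unitarity, the true state differs from the tracked one by at most the sum of the norms of these modifications.

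### A. Compression in energy

Let $y=\log\|\psi\|_W$, so that initially $y\le m$. While $y\ge2$, perform the following round.

Delete the windows with $|n|\ge y+K$. The deleted norm is at most $e^{-K}$. If now $\|\psi\|_W^2\le e^{2y}/2$, end the round.

Otherwise, note that the windows with $|n|\le y-1$ contribute at most $e^{2y-2}$ to $\|\psi\|_W^2$, because $\|\psi\|\le1$. At most $2(K+1)$ other windows remain. One of them, say $n$, contributes at least $e^{2y}/(6(K+1))$.

Apply Proposition 1 to the zone formed by $n$ and its inner neighbor $n'$, with reference $\phi_{n'}$. The ideal map removes the fraction $1-e^{-2}$ of the contribution of window $n$. The new weighted norm is therefore at most
$$e^y\left[1-\frac1{14(K+1)}+\tilde O(\tau^{-1/2})\right]\le e^y\left[1-\frac1{20(K+1)}\right].$$

In either case $y$ decreases by at least $1/(20(K+1))$. After $\lesssim1+m$ rounds we have $y<2$. Delete the windows with $|n|>K$ and renormalize. The tracked vector is now a unit vector supported in $|n|\le K$, with $\|\psi\|_W\le8$.

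The accuracy $\tau^{-1/2}$ needs to beat only $1/K$, not $1/m$. This is why the time is linear in $L/b$.

### B. Preparation of an exponential profile

Next make four sweeps over the zones in $|n|\le K$, using Proposition 1 at each zone. As before, $n'$ is the inner window and $n$ the outer one.

The first two sweeps run inward, one on each side, with references $\phi_{n'}$. Their ideal result is $\phi_0$. The other two run outward, one on each side, with references
$$\sqrt{1-e^{-2}}\,\phi_{n'}+e^{-1}\phi_n .$$
Their ideal result is a unit vector independent of the initial state,
$$\chi=\sum_{|n|\le K}c_n\phi_n,\qquad \tfrac12e^{-|n|}\le c_n\le e^{-|n|}. \tag{7}$$

To control the errors, compare two inputs and put $d_n=e^{|n|}\|P_n(\psi-\psi')\|$. One ideal step replaces each of $d_n,d_{n'}$ by at most $d_n+d_{n'}$, and leaves the rest unchanged. During a sweep, each new value is thus bounded by the sum of the original values in the windows visited so far.

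Any part of a sweep is consequently Lipschitz in $\|\cdot\|_W$ with constant at most $K+2$. Any consecutive string of the ideal maps has constant at most $(K+2)^4$. These maps also send $0$ to $0$. Summing the at most $4K$ errors (6), we find inductively that $\|\psi\|_W\lesssim1$ throughout. At the end,
$$\varrho:=\|\psi-\chi\|_W\lesssim\tau^{-1/2}. \tag{8}$$

### C. Removal of the residual

The profile (7) supplies a reference in every zone with $|n|\le K$. This allows correcting pulses whose size is proportional to the residual. We describe a round that halves $\varrho$.

Delete the windows with $|n|>K$ and renormalize. This changes $\psi$ by at most $2e^{-K}$ in the ordinary norm, and leaves $r=\psi-\chi$ with $\|r\|_W\le2\varrho$. Since ${\rm Re}\langle\chi|r\rangle=-\|r\|^2/2$, the vector
$$\tilde r=r-\chi\,{\rm Re}\langle\chi|r\rangle$$
satisfies $\|r-\tilde r\|_W\lesssim\varrho^2$.

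For $n\ge1$, set
$$s_n=\sum_{k\ge n}{\rm Re}\langle\chi|P_k\tilde r\rangle,\qquad r_n=P_n\tilde r+\frac{s_{n+1}}{c_n}\phi_n-\frac{s_n}{c_{n-1}}\phi_{n-1}.$$
Define $s_n,r_n$ symmetrically for $n\le-1$, and put $r_0=P_0\tilde r+(s_1+s_{-1})\phi_0/c_0$. Since $|s_n|\lesssim e^{-2|n|}\varrho$, we obtain
$$\tilde r=\sum_{|n|\le K}r_n,\qquad {\rm Re}\langle\chi|r_n\rangle=0,\qquad \|r_n\|\lesssim e^{-|n|}\varrho .$$

Each $r_n$ is supported in one zone $Z$. There, use the reference $\phi=P_Z\chi/\|P_Z\chi\|$. By Eq. (4),
$${\rm Re}\langle y|iY_x\phi\rangle=q(x,y).$$
Thus $x\mapsto iY_x\phi$ is a symmetric real-linear map that annihilates $\phi$. By Lemma 1(c), its inverse on the real orthogonal complement of $\phi$ has norm at most $1/c$. In any slot we can therefore solve
$$iY_x\chi=a\,r_n\quad\text{with}\quad\|x\|\lesssim a\varrho .$$
In particular $\|x\|\le a$. Use $1/a$ slots for each $n$, solving this equation anew in each slot.

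The sum of all the norms $\|x\|$ is $\lesssim\varrho$. By Eq. (5), the total propagator is
$$1-i\sum Y_x+\tilde O(\tau^{-1/2}\varrho+\varrho^2)$$
in $\|\cdot\|_*$. It maps $\chi+r$ to $\chi+r-\tilde r+\tilde O(\tau^{-1/2}\varrho+\varrho^2)$ in $\|\cdot\|_W$. By Eq. (8), the new residual is at most $\varrho/2$ when $\tau$ is a large enough power of $\log N$.

After $K$ rounds, $\varrho\le2^{-K}$. All the modifications of the tracked vector sum to $\lesssim Ne^{-K}$. The true state is therefore within $N^{-D}/2$ of $\chi$, after a time $\lesssim\tau(1+m)/a$.

### D. Connection of two states

The inverse propagator of the pulse $-\varepsilon_x$ also satisfies Eq. (5), by taking adjoints in Lemma 2. We can thus run the same construction backward in time from $e^{iH_0T}\Phi_T$, starting at the last slot before $T_0$. This vector is also supported in $\mathcal I$.

For $C$ large enough in Eq. (2), the forward and backward constructions use disjoint slots in $[0,T_0]\subset[0,N^3]$. Set the field to zero at all other times. Both constructions end within $N^{-D}/2$ of $\chi$, so unitarity gives the required error. The fluence is at most $M^2T_0$. This proves Theorem 1. ∎

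## IV. Evaluation of the Control Time

The following bounds apply to arbitrary fields, including fields chosen with full knowledge of $V$. They use only (V) and (S1).

### A. Transport across the band

**Theorem 2.** *With probability at least $1-N^{-D}$, the following holds for all $T\le N^3$ and all fields of fluence $F$. If $\Phi_0$ and $\Phi_T$ are supported in energy intervals a distance $L'>0$ apart, their final overlap is*
$$\lesssim\frac b{L'}\sqrt{F(1+T+F)} . \tag{9}$$

*Proof.* Windows $n$ and $n+d$ lie in a common interval of length $3b(|d|+1)$. For any 1-Lipschitz function $f$, subtracting a constant from $f$ in each block gives
$$\|[f(H_0),B^{(d)}]\|\le3b(|d|+1)\|B^{(d)}\|. \tag{10}$$
Hence $\|[f(H_0),B]\|\le3b\|B\|_*$.

Take $\tau=1$. Cut $[0,T]$ at the integers, and then further until every piece has fluence $F_i$ small enough for Lemma 2. This requires $\lesssim1+T+F$ pieces, each with $\|U_i-1\|_*\lesssim\sqrt{F_i}$. The Leibniz rule and the Cauchy–Schwarz inequality give
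$$\|[f(H_0),U]\|\lesssim b\sum_i\sqrt{F_i}\lesssim b\sqrt{F(1+T+F)} .$$
Choose $f=0$ on the first interval and $f=L'$ on the second. The matrix element of the commutator is then $L'$ times the overlap. ∎

### B. Stronger fields

Increasing the strength beyond $M=1$ does not help as long as $\|\varepsilon V\|$ stays well below the band width. The proof is a counting argument in the spirit of Ref. [6], with no assumption on the frequencies of the field.

**Theorem 3.** *Fix $\gamma>0$ and let $M\le\sqrt b\,N^{-\gamma}$. Suppose $\|V\|_*\lesssim\sqrt b$, as in Lemma 1(a). For any initial state and any subspace of dimension $n_*$, the Haar measure of the targets in that subspace that can be reached with overlap at least $1/2$ by a field of strength at most $M$ is bounded by*
$$\exp\left[(\log N)^C(1+bT)-n_*/6\right], \tag{11}$$
*where $C$ may depend on $\gamma$.*

*Proof.* We may assume $bT\le N$. Iterating Eq. (10) and using $y^j\le j!\,e^y$ gives
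$$\|{\rm ad}_{H_0}^jV\|\le e\,j!\,(3b)^j\|V\|_* .$$
Divide time into cells of length $1/(6b)$. On each cell, the $j$th Taylor term of $V(t)$ has norm at most $e2^{-j}\|V\|_*$.

Since $\int|\varepsilon|dt\le MT$, we can cut the cells into at most $7bT+1$ pieces, each with $\int|\varepsilon|dt\le M/b$. On a piece, the expansion parameter of the Dyson series is $\lesssim N^{-\gamma}$.

Truncate the Taylor series after $O(\log N)$ terms and the Dyson series at order $\lceil20/\gamma\rceil$. The error is $O(N^{-10})$. The truncated propagator lies in a linear space of dimension $\lesssim1$ that depends only on the cell. The possible propagators of pieces in one cell thus have an $N^{-9}$-net of size $\exp[(\log N)^{C'}]$.

There are $e^{O(1+bT)}$ ways to distribute the pieces among the cells. Every final state is therefore within $1/10$ of one of $\exp[(\log N)^{C''}(1+bT)]$ fixed unit vectors. A Haar-random target has overlap at least $2/5$ with a fixed unit vector with probability at most $(21/25)^{n_*-1}$. A union bound gives Eq. (11). ∎

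### C. Comparison of the bounds

Let $T_*(M)$ be the infimum of the times in which every pair of states in $\mathcal I$ can be connected, with overlap at least $1/2$, by a field of strength at most $M$.

**Corollary.** *Under the hypotheses of Theorem 1, let $L\ge2b$ and $1/N\le M\le\max(1,\sqrt b\,N^{-\gamma})$. With probability $1-O(N^{-D})$,*
$$\frac{L}{b\min(1,M)}\lesssim T_*(M)\lesssim\frac{L}{b\min(1,M)} . \tag{12}$$

*Proof.* The upper bound is Theorem 1.

For $M\le1$, condition (S3) gives two eigenstates in $\mathcal I$ separated by at least $L/2$. Equation (9) then gives $L/b\lesssim M\sqrt{T(1+2T)}$, which implies $T\gtrsim L/(bM)$.

For $M>1$, we have $L\ge b\ge N^{2\gamma}$. The interval $\mathcal I$ contains $n_*\gtrsim L$ levels, so Eq. (11) gives $T\gtrsim L/b$. ∎

Theorems 1 and 2 also determine the cost of a slower transfer. For $(\log N)^C(1+L/b)\le T\le N(1+L/b)$, the least fluence that connects the two ends of $\mathcal I$ is $(L/b)^2/T$, up to logarithmic factors. The exponential amplitude factor of the direct field [4] is therefore not an intrinsic cost of the band.

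## V. Conclusion

One weak field controls a banded random matrix system in about one Heisenberg time per band width of energy range, and this rate is optimal up to logarithms. The key step is the selection rule of Lemma 1(b), which lets analytic pulses move probability from window to window. The construction removes the width restriction, the random-phase assumption and the infinite-time limit of Ref. [4]. It also covers non-Gaussian couplings.

The field is a sequence of closed-form pulses. Their coefficients are found by propagating the state and solving linear equations. We constrain the mean square amplitude rather than the peak, and we have not optimized the powers of $\log N$. Equally spaced spectra violate (S2) and are not covered.

## Appendix A: Derivation of Lemma 1

### 1. Tools

Collect the variables in (V) into a vector $g$. The Hanson–Wright inequality [13] gives, for a real matrix $B$ (square in the first formula) and $t\ge1$,
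$$|g^TBg-{\rm tr}B|\le C\big(\|B\|_{\rm HS}\sqrt t+\|B\|t\big),\qquad \|Bg\|\le C\big(\|B\|_{\rm HS}+\|B\|\sqrt t\big). \tag{A1}$$
Each bound holds with probability at least $1-2e^{-t}$.

We use a standard decomposition of vectors by the size of their entries; see, for example, Ref. [14]. Let $\mathcal U_s$ consist of the vectors with at most $s$ nonzero entries, each in $\{\pm s^{-1/2},\pm is^{-1/2}\}$. Then $|\mathcal U_s|\le(5N)^s$.

In a unit vector sorted by modulus, the entries of ranks $s,\dots,2s-1$ have modulus at most $s^{-1/2}$. Every unit vector is thus a sum of $O(\log N)$ vectors, each in the convex hull of some $\mathcal U_s$. Up to logarithms, it suffices to bound real-linear and real-bilinear maps on these sets.

We always take $t=Cs\log N$ in Eq. (A1), where $s$ is the larger index involved. With $C$ large, this permits union bounds over these sets and over all slots, references, rows and offsets.

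Let $h(\omega)=\tau^{-1}\int_Je^{i\omega t}dt$, so that $|h(\omega)|\le\min(1,2/(\tau|\omega|))$. Group frequencies into bins of length $1/\tau$ and sum the harmonic series over the at most $N^2$ occupied bins. Conditions (S1) and (S2) give, uniformly in real $\sigma$,
$$\sum_k\big(|h(E_k-\sigma)|+|h(2E_k-\sigma)|\big)\lesssim1,\qquad \sum_{l\in Z}\sum_{k\ne l}|h(E_l\pm E_k-\sigma)|\lesssim\frac b\tau . \tag{A2}$$

Work in $L^2(J,dt/\tau)$. By Schur's test, the Gram matrix of the functions $e^{iE_kt}$ has norm $\lesssim1$. That of the functions $e^{i\omega_{lk}t}$, with $l\in Z$ and $k\ne l$, has norm $\lesssim b/\tau$. The first bound also gives
$$\sum_k\left|\frac1\tau\int_Jf(t)e^{i\omega_{jk}t}dt\right|^2\lesssim\frac1\tau\int_J|f|^2dt . \tag{A3}$$

### 2. Entrywise products and part (a)

Let $x\mapsto A(x)$ be a fixed real-linear map from a real Hilbert space to $N\times N$ matrices. Suppose every row and column of $A(x)$, restricted to any one window, has norm at most $\|x\|$. We claim that, outside an event of probability below any prescribed power of $1/N$,
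$$\big\|\big(V_{jk}A_{jk}(x)\big)\big\|_*\lesssim\|x\|\quad\text{for all }x. \tag{A4}$$

Split the matrix by window offset $d$, by upper and lower triangle, and by the variables $g$ and $g'$. At offset $d$, condition (V) gives $\sqrt{S_{jk}}\le Ce^{-2|d|}$. It therefore suffices to bound the operator norm of $(g_{jk}A_{jk}(x))$ when the $g_{jk}$ are independent and all rows and columns of $A(x)$ have norm at most $\|x\|$.

Take $u\in\mathcal U_s$ and $v\in\mathcal U_{s'}$, with $s\ge s'$; the other case is symmetric. The functional
$$x\mapsto{\rm Re}\sum_{j,k}\bar u_jv_kg_{jk}A_{jk}(x)$$
is represented by a vector $Bg$, where
$$\|B\|_{\rm HS}^2\le\sum_{j,k}|u_j|^2|v_k|^2\le1,\qquad \|B\|^2\le\sup_{\|x\|=1}\sum_{j,k}|u_j|^2|v_k|^2|A_{jk}(x)|^2\le\frac1s .$$
Equation (A1) gives $\|Bg\|\lesssim1$, which proves the claim.

Part (a) follows from two choices. The first is $A_{jk}(x)=x\in\mathbb R$, whose restricted rows have norm $\lesssim\sqrt b\,|x|$. The second is $A_{jk}(\varepsilon)=\int\varepsilon e^{i\omega_{jk}t}dt$, whose rows and columns have norm $\lesssim\sqrt\tau\|\varepsilon\|_{L^2}$ by Eq. (A3).

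### 3. Part (c)

For fixed $x$, write $\xi_x=\Gamma_xg\in L^2(J,dt/\tau)$. The signal is the imaginary part of
$$\sum_{l\ne n}\phi_lV_{ln}x_ne^{i\omega_{ln}t},$$
where in this appendix $l,n$ label levels in $Z$. We have
$$\|\Gamma_x\|_{\rm HS}\le C\|x\|,\qquad \|\Gamma_x\|^2\lesssim\frac{\|x\|_\infty^2}{\tau},\qquad \|\Gamma_x\|^2\lesssim\frac{\|x\|^2}{b}. \tag{A5}$$

The first bound is a variance computation. The second follows from the Gram bound for pairs, together with $\phi_l^2\lesssim1/b$ and $\sum|V_{ln}|^2\le2C_0\|g\|^2$. For the third, apply the Gram bound for single levels to the sum over $l$, and then the Cauchy–Schwarz inequality to the sum over $n$.

Now $q(x,y)=g^T\Gamma_x^T\Gamma_yg$. For $x\in\mathcal U_s$ and $y\in\mathcal U_{s'}$ with $s'\le s\le|Z|\lesssim b$,
$$\|\Gamma_x^T\Gamma_y\|_{\rm HS}\lesssim(s\tau)^{-1/2},\qquad \|\Gamma_x^T\Gamma_y\|\lesssim(s\tau b)^{-1/2}.$$
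Equation (A1) and the decomposition above give
$$|q(x,y)-\mathbb Eq(x,y)|\lesssim\tau^{-1/2}\|x\|\|y\|\quad\text{for all }x,y .$$

To compute the mean, write $\xi_x={\rm tr}[V^\circ(t)R]$ with $R=(|x\rangle\langle\phi|-|\phi\rangle\langle x|)/2i$. Then
$$\mathbb Eq(x,x)=\sum_{j\ne k}\Big[S_{jk}|R_{jk}|^2+\mathbb E(V_{jk}^2)\,h(2\omega_{jk})R_{kj}^2\Big].$$
Since $|R_{jk}|^2\lesssim(|x_j|^2+|x_k|^2)/b$, Eq. (A2) bounds the second sum by $\tilde O(\|x\|^2/b)$. The omitted diagonal $\sum_j|R_{jj}|^2$ has the same bound. Finally,
$$\|R\|_{\rm HS}^2=\tfrac12\left[\|x\|^2-{\rm Re}\big(\langle\phi|x\rangle^2\big)\right].$$
This is at most $\|x\|^2$, and at least $\|x\|^2/2$ if ${\rm Re}\langle\phi|x\rangle=0$. Off the diagonal of $Z\times Z$ we have $1/C_0\le S_{jk}\le C_0$. Part (c) follows.

### 4. Part (b)

Let $\mathcal K$ be the set of pairs $(j,k)$ that are diagonal or lie outside $Z\times Z$. The matrix $X(\varepsilon_x)-Y_x$ has entries $V_{jk}A_{jk}(x)$, where
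$$A_{jk}(x)=\frac1\tau\int_J\xi_xe^{i\omega_{jk}t}dt\quad\text{on }\mathcal K,$$
and $A_{jk}=0$ elsewhere. The map $A$ is independent of the entries of $V$ indexed by $\mathcal K$. We condition on $A$ and use Eq. (A4). As $A(x)$ is Hermitian, it remains only to bound its rows by $\tilde O(\tau^{-1/2}\|x\|)$.

Fix a row $j$ and $x\in\mathcal U_s$. The row is a linear image $Bg$. Equations (A3) and (A5) give $\|B\|\lesssim(s\tau)^{-1/2}$, and
$$\|B\|_{\rm HS}^2\lesssim\frac1b\sum_{n\in Z}|x_n|^2\sum_{l\in Z}\ \sum_{k:(j,k)\in\mathcal K}\ \sum_\pm|h(\omega_{jk}\pm\omega_{ln})|^2 .$$

For fixed $n$, the inner sums have three kinds of terms.

- The terms with $k\ne l$ sum to $\lesssim b/\tau$, by Eq. (A2).
- The terms with $k=l$ and the minus sign have argument $E_j+E_n-2E_l$. They sum to $\lesssim1$.
- The terms with $k=l$ and the plus sign all equal $|h(\omega_{jn})|^2$. If $j\in Z$, the definition of $\mathcal K$ allows only $l=j$, so they sum to at most one. If $j\notin Z$, the gaps between windows give $|\omega_{jn}|\gtrsim1$, so they sum to $\lesssim b/\tau^2$.

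Hence $\|B\|_{\rm HS}^2\lesssim1/\tau$. Equation (A1) bounds the row by $\tilde O(\tau^{-1/2})$, and the decomposition extends this to all unit $x$. ∎

## Appendix B: Derivation of Lemma 2

Let $F=\|\varepsilon\|_{L^2}^2>0$. Bisect the slot repeatedly into pieces of equal mass for the measure $\varepsilon^2dt/F+dt/\tau$. A piece $I$ of generation $k$ has fluence at most $2^{1-k}F$ and length at most $2^{1-k}\tau$. By Lemma 1(a), there is $w\lesssim\eta$ with
$$\|X(\varepsilon1_I)\|_*\le w2^{-k/2},\qquad \int_I|\varepsilon|\,\|V(t)\|_*dt\le w2^{-k}\sqrt b .$$

Let $r_k$ be the maximum of $\|U_I-1+iX(\varepsilon1_I)\|_*$ over generation $k$. Put $k_0=\lceil\log_2b\rceil$ and suppose $2(k_0+1)w\le1$. The Dyson series gives $r_{k_0}\le w^22^{-k_0}$. The identity
$$U_2U_1-1=(U_1-1)+(U_2-1)+(U_2-1)(U_1-1)$$
gives
$$r_k\le2r_{k+1}+\big(w2^{-(k+1)/2}+r_{k+1}\big)^2 .$$
Downward induction yields $r_k\le2(k_0-k+1)w^22^{-k}$. Indeed, this bound at generation $k+1$ implies $r_{k+1}\le w2^{-(k+1)/2}$, so the square is at most $2w^22^{-k}$. Taking $k=0$ proves the lemma. ∎

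## Appendix C: Spectral Conditions for Random Levels

Suppose the levels are random and independent of $V$. Assume they lie in $[-N^2,N^2]$ with probability $1-O(N^{-D})$, and that their correlation functions satisfy $\rho_k\le\lambda_0^k$ for all $k$, where $1\le\lambda_0\lesssim1$.

The probability of finding $p$ levels in a given interval of length two is at most $(2\lambda_0)^p/p!$. Taking $p=\lceil C\lambda_0\log N\rceil$ and a union bound proves (S1).

For fixed $I,s,r$, the resonant pairs in (S2) lie in a planar region of area $10br$. The probability of finding $p$ disjoint resonant pairs is at most $(10\lambda_0^2br)^p/p!$. For $p=\lceil C\lambda_0^2br\log N\rceil$, this is below any prescribed power of $1/N$. By (S1), each level belongs to $\lesssim1$ resonant pairs, so their total number is $\lesssim br$. A union bound over polynomial grids of $I,s,r$ proves (S2), with a suitable $\kappa$.

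Independent uniform levels in $[0,N]$ have $\rho_k\le1$. GUE levels with unit central density are determinantal with bounded density [15], so Hadamard's inequality gives $\rho_k\le C^k$. In both cases, a level count is distributed as a sum of independent Bernoulli variables [15]. Chernoff's bound then gives (S3) wherever the mean density is bounded below, in particular in the bulk.

The correlation bound also holds for any spectrum obeying (S1) after independent uniform displacements of width $(\log N)^{-C}$. We have not verified (S2) for an undisplaced GOE spectrum of $H_0$. Real symmetric couplings $V$ are covered by (V) in all cases.
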